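# A short proof that the Siegel modular threefolds $\mathcal A_{1,p}$ are simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulek and Sankaran proved that every desingularised compactification of the moduli space of $(1,p)$-polarised abelian surfaces with level structure is simply connected, for $p$ an odd prime. We give a short proof that never looks at the boundary. A reduction in three moves, applied twice, shows that the modular group is generated by elements of finite order, and a covering-space argument finishes the proof. The argument applies unchanged to every polarisation type $(1,d_2,\dots,d_g)$, and it shows that a resolution of the open moduli space is already simply connected.

## 1. Introduction

Let $\mathbb H_g$ be the Siegel upper half-space. For an integer $t\ge1$ put

$$
\Gamma_{1,t}=\left\{\gamma\in \operatorname{Sp}(4,\mathbb Z)\ :\ \gamma-1\in
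\begin{pmatrix}
\mathbb Z&\mathbb Z&\mathbb Z&t\mathbb Z\\
t\mathbb Z&t\mathbb Z&t\mathbb Z&t^2\mathbb Z\\
\mathbb Z&\mathbb Z&\mathbb Z&t\mathbb Z\\
\mathbb Z&\mathbb Z&\mathbb Z&t\mathbb Z
\end{pmatrix}\right\},
\qquad \mathcal A_{1,t}=\Gamma_{1,t}\backslash\mathbb H_2 .
$$

The variety $\mathcal A_{1,t}$ is the moduli space of $(1,t)$-polarised abelian surfaces with canonical level structure.

**Theorem A** (Hulek–Sankaran [HS]). *Let $p$ be an odd prime and let $X$ be any desingularisation of an algebraic compactification of $\mathcal A_{1,p}$. Then $X$ is simply connected.*

### Previous work

The proof in [HS] constructs a surjection $\Gamma_{1,p}\to\pi_1(X)$ and shows that it is trivial. It has five ingredients:

1. Knöller's theorem [Kn] that smooth models of the modular threefold of full level $p^2$ are simply connected.
2. The toroidal compactification of $\mathcal A_{1,p}$ and the analysis of its singularities [HKW1, HKW2].
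3. An $\operatorname{SL}(2,\mathbb F_p)$-equivariant resolution.
4. Generators of $\Gamma_{1,p}$, obtained from the classification of orbits of vectors in [HKW1, I.3.38].
5. A seven-step matrix computation of a normal closure, which uses that $p$ is odd and prime.

This is the only proof of Theorem A that I know in the literature, but its geometric part has since been generalised. Sankaran [S] showed for all locally symmetric varieties that the centres of the unipotent radicals at the cusps die in $\pi_1$. Kasparian and Sankaran [KS] described the fundamental group of a toroidal compactification as a quotient of the modular group. Elements with fixed points also die, by Armstrong's theorem [A] combined with Kollár's theorem on resolutions of quotient singularities [Ko, §7]; see also [GHS, §5]. These results reduce Theorem A to a question about generators of $\Gamma_{1,p}$, which must still be answered.

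For abelian surfaces without level structure, [S, Theorem 3.3] proves simple connectedness by reusing the computation of [HS]. Gritsenko, Hulek and Sankaran [GHS] treat general polarisations by means of orthogonal groups.

### What is new

Give $\mathbb Q^{2g}$ its standard symplectic form $\langle\ ,\ \rangle$. Let $L\subset\mathbb Q^{2g}$ be a lattice of full rank on which the form is integral, and let $L^*=\{x:\langle L,x\rangle\subset\mathbb Z\}$ be its dual. Put

$$
\Gamma(L)=\{\gamma\in\operatorname{Sp}(2g,\mathbb Q):(\gamma-1)L^*\subset L\}.
$$

Such a $\gamma$ preserves $L$, because $L\subset L^*$ and $\det\gamma=1$. So $\Gamma(L)$ is the group of isometries of $L$ that act trivially on $L^*/L$. By a *resolution* we mean a proper bimeromorphic holomorphic map from a connected complex manifold.

**Theorem B.** *Suppose that $L=H\oplus K$ is an orthogonal sum with $H$ unimodular of rank $2$. Then $\Gamma(L)$ is generated by elements of finite order, and every resolution of $\Gamma(L)\backslash\mathbb H_g$ is simply connected.*

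The hypothesis says that the polarisation has type $(1,d_2,\dots,d_g)$. We will see that this covers $\Gamma_{1,t}$ for every $t\geq 1$, and that Theorem A follows at once.

The proof uses none of the five ingredients above and none of the later theorems just quoted. The main simplification is Proposition 1, which replaces all the group theory by a single induction step. That step is modelled on the proof of Eichler's criterion [GHS, Proposition 3.3] and of its symplectic analogue due to Ma [Ma]. Those criteria classify orbits of vectors when the lattice contains two unimodular planes. Ma also treats type $(1,p,\dots,p)$, by appeal to [HKW1]. We need only one unimodular plane and no classification of orbits.

The statement of Proposition 2 is known, by [A] and [Ko]. We give a short direct proof, so that the whole argument rests on textbook facts.

## 2. Generators

Let $L=H\oplus K$ be as in Theorem B. The group $\operatorname{SL}(H)\cong\operatorname{SL}(2,\mathbb Z)$, acting trivially on $K$, lies in $\Gamma(L)$ because $H$ is unimodular.

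For $v\in H$ and $w\in K$ define the classical Eichler transvection

$$
E_{v,w}=1+N,\qquad Nx=\langle w,x\rangle v+\langle v,x\rangle w .
$$

The expression $\langle Nx,x'\rangle$ is symmetric in $x$ and $x'$. Since $\langle v,w\rangle=0$, we also have $\langle Nx,Nx'\rangle=0$ and $N^2=0$. Hence $E_{v,w}$ is symplectic. As $NL^*\subset L$, it lies in $\Gamma(L)$. For $h\in H$ and $y\in K\otimes\mathbb Q$,

$$
E_{v,w}(h+y)=\bigl(h+\langle w,y\rangle v\bigr)+\bigl(y+\langle v,h\rangle w\bigr).\tag{1}
$$

**Proposition 1.** *The group $\Gamma(L)$ is generated by $\operatorname{SL}(H)$ and the $E_{v,w}$. Consequently it is generated by elements of finite order.*

*Proof.* Let $k_1,\dots,k_n$ be a basis of $K$. Let $u_1,\dots,u_n\in K\otimes\mathbb Q$ be the dual basis, so that $\langle k_i,u_j\rangle=\delta_{ij}$ and $u_j\in L^*$. Suppose that $\gamma\in\Gamma(L)$ fixes $u_1,\dots,u_{i-1}$, a condition that is empty for $i=1$. We will multiply $\gamma$ by three Eichler transvections so that it fixes $u_i$ as well.

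Put $k=k_i$, $u=u_i$ and $W=\mathbb Zk_i+\dots+\mathbb Zk_n$. The vectors $\gamma k$ and $\gamma u-u$ lie in $L$ and are orthogonal to $u_1,\dots,u_{i-1}$, so they lie in $H\oplus W$. Write

$$
\gamma k=v+w,\qquad \gamma u=h+y,\qquad\text{with } v,h\in H,\quad w\in W,\quad y\in u+W .
$$

Choose a basis $e,f$ of $H$ such that $h=ae$ with $a\in\mathbb Z$, and put $b=\langle w,y\rangle\in\mathbb Z$. Then

$$
1=\langle\gamma k,\gamma u\rangle=a\langle v,e\rangle+b ,
$$

so $a$ and $b$ are coprime. Thus $h_1=ae+bf$ is primitive in the unimodular lattice $H$, and there is $v_1\in H$ with $\langle v_1,h_1\rangle=1$. Formula (1) now gives

$$
\gamma u=h+y\ \xrightarrow{\ E_{f,\,w}\ }\ h_1+y_1\ \xrightarrow{\ E_{v_1,\,u-y_1}\ }\ h_2+u\ \xrightarrow{\ E_{-h_2,\,k}\ }\ u ,
$$

where $y_1=y+\langle f,h\rangle w\in u+W$ and $h_2=h_1+\langle u-y_1,y_1\rangle v_1\in H$. These three transvections fix $u_1,\dots,u_{i-1}$, because $w$, $u-y_1$ and $k$ lie in $W$. This completes the induction step.

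After $n$ steps we reach an element that fixes $K$ pointwise. It preserves $H=L\cap K^\perp$, so it lies in $\operatorname{SL}(H)$. This proves the first assertion.

The group $\operatorname{SL}(2,\mathbb Z)$ is generated by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, of orders $4$ and $6$. Let $\iota\in\operatorname{SL}(H)$ act as $-1$ on $H$. Then $\iota N\iota=-N$, so

$$
(\iota E_{v,w})^2=(1-N)(1+N)=1 .
$$

Hence $E_{v,w}=\iota\cdot(\iota E_{v,w})$ is a product of two involutions of $\Gamma(L)$. ∎

## 3. Groups generated by elements with fixed points

**Proposition 2.** *Let a group $\Gamma$ act holomorphically and properly discontinuously on a connected, simply connected complex manifold $D$. Suppose that $\Gamma$ is generated by elements that have a fixed point. Then for every resolution $r\colon Y\to A=\Gamma\backslash D$, the manifold $Y$ is simply connected.*

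We use three standard facts. Below, $\Delta$ is a disc centred at $0\in\mathbb C$ and $\Delta^*=\Delta\setminus\{0\}$.

* **(a)** Let $Z$ be a proper closed analytic subset of a connected complex manifold $M$. Then $M\setminus Z$ is connected and $\pi_1(M\setminus Z)\to\pi_1(M)$ is surjective. This map is bijective if $\operatorname{codim}Z\ge2$.
* **(b)** The quotient $A$ is normal [C]. So, by Zariski's main theorem, $r$ is an isomorphism over an open set $U\subset A$ whose complement is analytic of codimension at least $2$.
* **(c)** A holomorphic map $\Delta\to A$ that sends $\Delta^*$ into $U$ lifts to $Y$. This is the valuative criterion of properness. Explicitly, the closure in $\Delta\times_AY$ of the part over $\Delta^*$ is an irreducible analytic curve, proper of degree one over $\Delta$, and so it maps isomorphically to $\Delta$.

We also use uniqueness of lifts: two lifts to a covering space of a map with connected source coincide if they agree at one point.

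*Proof of Proposition 2.* Identify $U$ with $r^{-1}(U)\subset Y$. Let $q\colon D\to A$ be the quotient map and put $D^\circ=q^{-1}(U)$. Since $q$ has discrete fibres, $D\setminus D^\circ$ has codimension at least $2$. So $D^\circ$ is connected and simply connected, by (a). Therefore $q\colon D^\circ\to U\subset Y$ lifts to a map

$$
\varphi\colon D^\circ\to\widetilde Y ,
$$

where $\rho\colon\widetilde Y\to Y$ is the universal cover.

It suffices to show that $\varphi$ is $\Gamma$-invariant. For then $\varphi$ descends to a section of $\rho$ over $U$. The space $\rho^{-1}(U)$ is connected by (a), and a connected covering with a section has only one sheet.

So let $\gamma\in\Gamma$ fix a point of $D$. Stabilisers are finite, so $\gamma$ has finite order $m$. By the usual averaging argument there is a coordinate polydisc centred at the fixed point on which

$$
\gamma=\operatorname{diag}(\zeta^{a_1},\dots,\zeta^{a_d}),\qquad \zeta=e^{2\pi i/m},\quad 1\le a_j\le m .
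$$

Pick a point $c\in D^\circ$ in this polydisc. For $s$ in a disc of radius slightly greater than $1$, put

$$
\delta(s)=(c_1s^{a_1},\dots,c_ds^{a_d}),\qquad\text{so that}\qquad\delta(\zeta s)=\gamma\,\delta(s).
$$

Since $\delta(1)\in D^\circ$, the analytic set $\delta^{-1}(D\setminus D^\circ)$ is discrete. Hence $\delta(\Delta^*)\subset D^\circ$ for a small disc $\Delta$.

By (c), $q\circ\delta$ lifts to a map $\alpha\colon\Delta\to Y$, and $\alpha(\zeta s)=\alpha(s)$. Lift $\alpha$ to $\tilde\alpha\colon\Delta\to\widetilde Y$ so that $\tilde\alpha=\varphi\circ\delta$ at one point of $\Delta^*$, and hence on all of $\Delta^*$. The maps $\tilde\alpha(\zeta s)$ and $\tilde\alpha(s)$ are lifts of $\alpha$ that agree at $s=0$, so they are equal. Thus

$$
\varphi(\gamma\,\delta(s))=\tilde\alpha(\zeta s)=\tilde\alpha(s)=\varphi(\delta(s))\qquad(s\in\Delta^*).
$$

Now $\varphi\circ\gamma$ and $\varphi$ are lifts of $q|_{D^\circ}$ that agree at a point, so $\varphi\circ\gamma=\varphi$. Since such elements $\gamma$ generate $\Gamma$, the map $\varphi$ is $\Gamma$-invariant. ∎

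## 4. Proofs of the theorems

*Proof of Theorem B.* The space $\mathbb H_g$ is convex, and the discrete group $\Gamma(L)$ acts on it properly discontinuously. An element of finite order in $\operatorname{Sp}(2g,\mathbb R)$ has a fixed point in $\mathbb H_g$, since it is conjugate into the maximal compact subgroup $\operatorname U(g)$, the stabiliser of $i\cdot1_g$. Now apply Propositions 1 and 2. ∎

*Proof of Theorem A, with any integer $t\ge1$ in place of $p$.* Let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of column vectors, with $\langle\varepsilon_1,\varepsilon_3\rangle=\langle\varepsilon_2,\varepsilon_4\rangle=1$. Take $H=\mathbb Z\varepsilon_1+\mathbb Z\varepsilon_3$ and $K=\mathbb Z\,t\varepsilon_2+\mathbb Z\varepsilon_4$. Then

$$
L=\mathbb Z\times t\mathbb Z\times\mathbb Z\times\mathbb Z,\qquad L^*=\mathbb Z\times\mathbb Z\times\mathbb Z\times t^{-1}\mathbb Z .
$$

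The condition $(\gamma-1)L^*\subset L$ says that the first three columns of $\gamma-1$ lie in $L$ and the fourth lies in $tL$. This is the condition that defines $\Gamma_{1,t}$, so $\Gamma(L)=\Gamma_{1,t}$.

Let $X$ be a desingularisation of an algebraic compactification of $\mathcal A_{1,t}$, and let $Y\subset X$ be the preimage of $\mathcal A_{1,t}$. Then $Y$ is a resolution of $\mathcal A_{1,t}$, so $\pi_1(Y)=1$ by Theorem B. Since $Y$ is Zariski open and dense in $X$, fact (a) gives $\pi_1(X)=1$. ∎

**Remark.** The case without level structure also follows. For the lattice $L$ just used, the full isometry group $\operatorname{Sp}(L)$ preserves the induced $\mathbb Q/\mathbb Z$-valued form on $L^*/L\cong(\mathbb Z/t)^2$. So it acts on this group through $\operatorname{SL}(2,\mathbb Z/t)$, onto which $\operatorname{SL}(K)\cong\operatorname{SL}(2,\mathbb Z)$ surjects. Hence $\operatorname{Sp}(L)=\Gamma(L)\cdot\operatorname{SL}(K)$ is generated by elements of finite order, and Proposition 2 applies. This recovers the simple connectedness results for polarised abelian surfaces quoted above from [S] and [GHS].
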